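# Minimal Bases of Harmonic Sums and Cyclotomic Harmonic Sums

Claude

*Autonomous unpublished manuscript*

## Abstract

Nested harmonic sums are reduced to basis sums by algebraic, differential and multiple argument relations. We determine, for every weight and every cyclotomy, the least number of basis sums that any such reduction can reach. For harmonic sums this shows that the count in Ablinger's thesis is optimal. For cyclotomic harmonic sums the minimum lies below the counts conjectured there. We then admit all arguments $qn+s$ with $q>0$ and $s\in\mathbb C$. The basis of harmonic sums shrinks, already at weight three, and we again obtain the exact minimum. We also find the minimum when linear combinations of sums may serve as basis functions.

## Notations

| | |
|---|---|
| $\mathbb N$ | $\{1,2,\dots\}$ |
| $\mu,\ \varphi$ | the functions of Möbius and Euler |
| $\mathbf e(x)$ | $\exp(2\pi i x)$ |
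| $\mathbf 1$ | the vector $(1,\dots,1)$ |
| $\mathfrak S_k$ | the symmetric group |
| $\operatorname{ch}X$ | the character of an $\mathfrak S_k$-module $X$ |

## 1 Introduction

Single scale quantities in perturbative quantum field theory are commonly written in terms of harmonic sums [6, 16], and massive calculations also require cyclotomic harmonic sums [2]. The number of these sums grows exponentially with the weight. One therefore looks for a small set of basis sums, so that expansions and numerical continuations are needed for these only. The available tools are the quasi-shuffle product [4, 8], differentiation with respect to the upper summation limit, and changes of that limit [5].

Ablinger [1, §2.6.4] derived a formula for the number of harmonic sums that remain after the algebraic, differential and duplication relations. Its first values are
$$1,\ 1,\ 4,\ 9,\ 27,\ 65,\ 187,\ 486 .$$
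In [1, §4.6.4] he conjectured corresponding formulas for the cyclotomies $2$ and $3$, and for weight one at every cyclotomy; see also [2]. These numbers describe what a given list of relations achieves, so they are upper bounds for the size of a minimal basis.

The purely algebraic question has since been settled. Ablinger and Schneider [3] proved that the quasi-shuffle basis sums are algebraically independent as sequences. Related results for positive indices are in [7, 9, 11]. To our knowledge, no matching lower bound was known once derivatives and changes of the argument are admitted.

Our main result, Theorem 4.2, gives three exact counts in every weight.

* **Multiple arguments.** We find the minimum for every cyclotomy, and show that the basis sums satisfy no further relation. For harmonic sums the minimum is Ablinger's number. For cyclotomy $2$ it is $2,5,25,100,444,\dots$ instead of $2,6,27,107,465,\dots$.
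* **Multiple and shifted arguments.** For harmonic sums the minimum drops to $1,1,3,8,24,62,178,474,\dots$. The formula covers S-sums at roots of unity of any order.
* **Linear combinations as basis functions.** We find the minimum for all these classes. For harmonic sums it is $1,1,2,3,13,29,91,232,\dots$.

For cyclotomy $l>1$ with shifts, we determine the least number of *individual* sums only asymptotically (Corollary 4.5). Values at infinity, and S-sums whose parameters are not roots of unity, are not treated.

Several ingredients come from earlier work. Blümlein [5] used the argument $(n-1)/2$ in individual relations. The pole argument in Proposition 3.3 is standard; compare [7, 11]. The elimination in Section 4.3 is modelled on the theory of distribution relations; compare Kubert [10]. The main new step is the lower bound of Section 4.4, which takes a Fourier coefficient along the diagonal of the summation range.

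Section 2 introduces the sums and their analytic continuation. Section 3 derives the relations and shows that they are complete. Section 4 counts the basis elements and ends with examples and tables.

## 2 Definition and Structure of the Sums

**Definition 2.1.** We consider sums
$$S(n)=\sum_{n\ge i_1\ge\dots\ge i_k\ge1}\ \prod_{j=1}^k\frac{x_j^{\,i_j}}{(l\,i_j+b_j)^{c_j}},\qquad c_j\in\mathbb N,$$
of *depth* $k$ and *weight* $c_1+\dots+c_k$, in two kinds of classes.

* The class $\mathcal C_l$ of *cyclotomic harmonic sums of cyclotomy $l$* has integers $0\le b_j<l$ and $x_j=\pm1$. Its *level* is $N=2l$.
* The class $\mathcal R_N$ of *S-sums at roots of unity* has $l=1$, $b_j=0$ and $x_j^N=1$. Its level is $N$.

The harmonic sums form the class $\mathcal C_1=\mathcal R_2$. They are written $S_{x_1c_1,\dots,x_kc_k}$.

### 2.1 Words and Product

Let $\mathcal F_k$ be the space of functions $\mathbb Q^k\to\mathbb C$ which, for some $M\in\mathbb N$, are supported on $(M^{-1}\mathbb Z)^k$ and have period $M$ in each variable. Then $\mathcal F_k=\mathcal F_1^{\otimes k}$. Let $\mathcal F_k(N)$ be the subspace of functions supported on $\mathbb Z^k$ with period $N$. It is the direct sum of the eigenspaces
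$$\mathcal F_k^a(N)=\{F\in\mathcal F_k(N): F(m+\mathbf 1)=\mathbf e(a/N)F(m)\},\qquad a\in\mathbb Z/N .$$

A *letter* is a symbol $[f,c]$ with $f\in\mathcal F_1$ and $c\in\mathbb N$, linear in $f$. Letters are multiplied by $[f,c]\cdot[f',c']=[ff',c+c']$. Let $\mathcal W$ be the space spanned by the words $u=[f_1,c_1]\cdots[f_k,c_k]$, which are multilinear in their letters. Depth and weight are defined as above. The word has *level $N$* if all $f_j\in\mathcal F_1(N)$. A *factor* of $u$ is a block of consecutive letters, possibly empty.

For rational $s\ge0$ put
$$R_u^s(z)=\sum_{s\ge m_1>\dots>m_k>0}\ \prod_{j=1}^k\frac{f_j(m_j)}{(z+m_j)^{c_j}}\in\mathbb C(z),\qquad Z_u(s)=R_u^s(0).$$
The $m_j$ are rational, the sum is finite, and the empty word $\emptyset$ gives $1$. Call $M$ *admissible* for $u$ if all $f_j$ have support in $M^{-1}\mathbb Z$ and period $M$. Splitting the range at a positive multiple $n$ of $M$ gives
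$$Z_u(n+s)=\sum_{u=vv'}R_v^s(n)\,Z_{v'}(n).\tag{1}$$

We have $Z_uZ_v=Z_{u*v}$ for the quasi-shuffle product
$$au*bv=a(u*bv)+b(au*v)+(a\cdot b)(u*v).$$
We use two known facts about it.

* (Hoffman [8].) Let $\exp(u)$ be the sum over all ways of cutting $u$ into blocks, of lengths $k_1,\dots,k_r$, and multiplying the letters in each block, with coefficient $1/(k_1!\cdots k_r!)$. Then $\exp$ is an isomorphism from $\mathcal W$ with the shuffle product onto $(\mathcal W,*)$.
* (Radford [13].) The shuffle algebra is the polynomial algebra on the Lyndon words in any ordered basis of letters.

To a sum $S$ of Definition 2.1 we attach the word $u$ in which $f_j$ is supported on $b_j+l\mathbb Z$ and $f_j(li+b_j)=x_j^i$. We call these functions the *colours* of the class. They form a basis of $\mathcal F_1(N)$. We write $u^\star$ for the sum defining $\exp(u)$ with all coefficients replaced by $1$. Thus $Z_{u^\star}$ is the sum with weak inequalities.

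### 2.2 Analytic Continuation

Let $\mathcal A$ be the ring of germs of functions that are holomorphic and of polynomial growth in some half-plane $\operatorname{Re}z>x_0$. It is a domain containing $\mathbb C(z)$. It is stable under $d/dz$ and under $z\mapsto qz+s$ for $q>0$, $s\in\mathbb C$.

By Carlson's theorem [15], an element of $\mathcal A$ that vanishes at all large multiples of some $M$ is zero. In particular, $M$-periodic elements are constant.

For $f\in\mathcal A$ the equation $h(z+M)-h(z)=f(z)$ has a solution in $\mathcal A$. Indeed, rescale to $M=1$ and let $G'=f$. By the residue theorem, Nörlund's integral [12]
$$h(z)=\frac1{2\pi i}\int_{\operatorname{Re}t=-1/2}G(z+t)\Big(\frac{\pi}{\sin\pi t}\Big)^2dt$$
is a solution.

**Lemma 2.2.** *Let $M$ be admissible for $u$. There is a unique $H_u\in\mathcal A$ with $H_u(n)=Z_u(n)$ for all large multiples $n$ of $M$. The map $u\mapsto H_u$ is an algebra homomorphism, and*
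$$H_u(z+M)=\sum_{u=vv'}R_v^M(z)\,H_{v'}(z).\tag{2}$$
*If functions $Y_y\in\mathcal A$, indexed by the factors $y$ of $u$, satisfy the recurrences (2), then $Y_y=\sum_{y=vv'}H_v\,\gamma(v')$ with unique constants $\gamma(v')$.*

*Proof.* We use induction on the depth. Solve (2) for $H_u$, and choose the additive constant so that $H_u=Z_u$ at one large multiple of $M$. By (1), equality then holds at all larger multiples. Carlson's theorem gives uniqueness, independence of $M$, linearity and multiplicativity.

For the last claim, subtract from $Y_y$ the terms with $v\ne\emptyset$, which are known by induction. The difference is $M$-periodic, hence a constant $\gamma(y)$. ∎

**Lemma 2.3.** *Let $S$ be a sum of level $N$ and weight $w$, with word $u$. For large multiples $n$ of $N/l$, the difference $S(n)-H_{u^\star}(ln)$ is a $\mathbb C(n)$-linear combination of functions $H_v(ln)$ with $v$ of level $N$ and weight $<w$.*

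*Proof.* For $l=1$ the difference is zero. In general put $m_j=li_j+b_j$, and let $\tilde S$ be the part of $S$ with $m_1\ge\dots\ge m_k$.

The omitted terms are those with $i_j=i_{j+1}$ for some $j$ with $b_j<b_{j+1}$. By inclusion–exclusion and partial fractions, $S-\tilde S$ is a linear combination of sums of the same class and lower weight. These are covered by induction.

The range of $\tilde S$ is $l\le m_j<ln+l$. Changing it to $0<m_j\le ln$ turns $\tilde S$ into $Z_{u^\star}(ln)$. The change adds only multiples, by rational functions, of $Z_{y^\star}(ln)$ for proper factors $y$ of $u$. ∎

Thus $S$ has a unique continuation $S(z)\in\mathcal A$. For $\mathcal C_l$ it is the usual continuation from the even integers, given in [1, 2, 5] by Mellin transforms.

## 3 Relations between the Sums

### 3.1 Differential Relations

Put $\partial[f,c]=-c\,[f,c+1]$, and extend $\partial$ to words by the Leibniz rule.

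**Lemma 3.1.** *There is a linear form $\gamma$ on $\mathcal W$ such that*
$$H_u'=H_{\partial u}+\sum_{u=vv',\ v'\ne\emptyset}H_v\,\gamma(v').$$

*Proof.* We have $(R_v^M)'=R^M_{\partial v}$. Differentiate (2) and subtract (2) for $\partial u$. This shows that the functions $Y_y=H_y'-H_{\partial y}$ satisfy (2), with $Y_\emptyset=0$. Now apply Lemma 2.2. The constants depend linearly on the word because they are unique. ∎

### 3.2 Multiple Argument and Shift Relations

We call $g(z)=qz+s$ *rational* if $q\in\mathbb Q_{>0}$ and $s\in\mathbb Q$. Such a map acts on letters, and letter by letter on words, by
$$g[f,c]=q^{-c}\,[\,m\mapsto f(qm-s),\ c\,].$$
It respects the product of letters, and it commutes with $\partial$ up to a nonzero scalar.

**Lemma 3.2.** *For rational $g$, the difference $H_u(gz)-H_{gu}(z)$ is a $\mathbb C(z)$-linear combination of the $H_{gy}(z)$, where $y$ runs over the proper factors of $u$. It is zero if $s=0$.*

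*Proof.* For $s=0$, substitute $m_j\to qm_j$ in $Z_u(qn)$. It remains to treat $q=1$.

Let $s>0$, and let $M$ be admissible for $u$ and $gu$. For a factor $y$ of $u$ put
$$Y_y(z)=\sum_{y=vv'}R^s_{gv}(z)\,H_{gv'}(z).$$
By (1), $Y_y(n)=Z_{gy}(n+s)$ for large multiples $n$ of $M$. Splitting the range at $n+s$ gives
$$Z_{gy}(n+s+M)=\sum_{y=vv'}R_v^M(n+s)\,Z_{gv'}(n+s).$$
Hence the functions $Y_y(z-s)$ satisfy (2), and $Y_\emptyset=1$. By Lemma 2.2, $Y_u(z)$ equals $H_u(z+s)$ plus constant multiples of $H_v(z+s)$ for proper prefixes $v$. Induction on the depth gives the claim.

For $s<0$, apply this result to the word $gu$ and the shift $-s$, replace $z$ by $z+s$, and use induction again. ∎

By the Leibniz rule, cutting $\partial^ju$ into two pieces gives terms $\partial^{j'}v\otimes\partial^{j-j'}v'$ with $u=vv'$. So Lemmas 3.1 and 3.2 yield, for all $i\ge0$,
$$\frac{d^i}{dz^i}H_u(gz)\ \in\ H_{\partial^igu}+\operatorname{span}_{\mathbb C(z)}\{H_{\partial^jgy}:\ 0\le j\le i,\ y\text{ a proper factor of }u\}.\tag{3}$$

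### 3.3 Completeness of the Relations

Now let $g(z)=qz+s$ with arbitrary $q>0$ and $s\in\mathbb C$. We call $\ell=g^{-1}(\mathbb Q)$ its *line* and $q^{-1}\mathbb Q$ its *direction*. By Lemma 3.2, the algebra $\mathcal H_\ell$ spanned over $\mathbb C(z)$ by all $H_u(gz)$ depends only on $\ell$. We write $\mathcal H=\mathcal H_{\mathbb Q}$. For a single line the next statement is essentially the theorem of [3].

**Proposition 3.3.** *If $g_1,\dots,g_r$ have distinct lines, then the $\mathbb C(z)$-linear map*
$$\mathbb C(z)\otimes\mathcal W^{\otimes r}\to\mathcal A,\qquad u_1\otimes\dots\otimes u_r\mapsto\prod_iH_{u_i}(g_iz),$$
*is injective.*

*Proof.* We use induction on the number of directions. After rescaling $z$, one direction is $\mathbb Q$. By the case $s=0$ of Lemma 3.2, we may assume that the maps with this direction are $z+s_i$, with the $s_i$ distinct modulo $\mathbb Q$.

Let $K$ be the field generated by $\mathbb C(z)$ and all $\mathcal H_\ell$ with one of the remaining directions. By induction, $K$ is a rational function field over $\mathbb C(z)$, with its variables grouped by lines. The shift by $M\in\mathbb N$ maps $\mathcal H_\ell$ onto $\mathcal H_{\ell-M}$, and it fixes no finite nonempty set of these lines. Put $\Delta a=a(z+M)-a(z)$. Considering the set of lines on which $a$ depends, we see that
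$$a\in K,\ \ \Delta a\in\mathbb C(z)\quad\Longrightarrow\quad a\in\mathbb C(z).\tag{4}$$

It remains to show that the products $\prod_iH_{u_i}(z+s_i)$ are linearly independent over $K$. Here the $u_i$ are words in the letters $[\delta_b,c]$, where $\delta_b$ is the indicator of $b+M\mathbb Z$ and $b\in M^{-1}\mathbb Z\cap(0,M]$.

Suppose there is a nontrivial relation. Choose one whose largest total depth $k$ is least, and then with the fewest terms of depth $k$. Normalize one of these terms to have coefficient $1$. Clearly $k\ge1$.

Apply $\Delta$ and expand by (2). The new relation has fewer terms of depth $k$, so all its coefficients vanish. By (4), the coefficients of depth $k$ in the original relation are therefore constants. If $a$ is the coefficient of a product of depth $k-1$, we obtain
$$\Delta a+\sum_{i,b,c}\frac{a_{i,b,c}}{(z+s_i+b)^c}=0 .$$
Here $a_{i,b,c}$ is the coefficient of the product in which $[\delta_b,c]$ has been prefixed to $u_i$.

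By (4), $a$ is rational. Hence the pole coefficients of $\Delta a$ of any fixed order sum to zero over each class modulo $M\mathbb Z$. The points $-s_i-b$ lie in distinct classes, so all $a_{i,b,c}$ vanish. This is a contradiction. ∎

**Remark 3.4.** The product and the relations above rewrite every polynomial in the sums and their derivatives, at arguments $qz+s$, in the normal form of Proposition 3.3. So they imply all identities between such expressions.

The proposition also shows that the algebra generated by all $\mathcal H_\ell$ is their tensor product over $\mathbb C(z)$. It therefore has a homomorphism to $\mathcal H$ that is the identity on $\mathcal H$ and maps every other $\mathcal H_\ell$ into $\mathbb C(z)$.

## 4 Number of Basis Elements

### 4.1 The Counting Formulas

We consider the groups
$$\Gamma_{\rm mult}=\{z\mapsto qz:\ q>0\},\qquad \Gamma_{\rm aff}=\{z\mapsto qz+s:\ q>0,\ s\in\mathbb C\}.$$

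**Definition 4.1.** Fix a class and one of these groups $\Gamma$. A set $B$ of functions *spans weight $w$* if every sum of weight $w$ in the class is a polynomial over $\mathbb C(z)$ in the functions $f^{(i)}(gz)$. Here $i\ge0$, $g\in\Gamma$, and $f$ is either an element of $B$ or a sum of the class of weight $<w$.

For $\Gamma_{\rm mult}$ this is the convention of [1], where derivatives and multiple arguments of a sum are identified with the sum itself.

Let $\mathcal B_w$ be the $\mathbb C$-span of all $S(gz)$, with $g$ rational and $S$ a sum of weight $w$ from any class. Put
$$\lambda_w(d)=\frac1w\sum_{j\mid w}\mu(j)\big((d+1)^{w/j}-1\big),\qquad
\kappa_w(d)=\frac1{wd}\sum_{j\mid w}\mu(j)\gcd(j,d)\big((d+1)^{w/j}-1\big),$$
with $\lambda_0=\kappa_0=0$, and let
$$\alpha_w=\lambda_w-\lambda_{w-1},\qquad\beta_w=\kappa_w-\kappa_{w-1}.$$

**Theorem 4.2.**

**(a)** *Consider $\mathcal R_N$, or $\mathcal C_l$ with $N=2l$, and let $w\ge1$. The least number of sums of weight $w$ in the class that span weight $w$ for $\Gamma_{\rm mult}$ is*
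$$\nu_{\rm mult}=\sum_{d\mid N}\mu(d)\,\alpha_w(N/d).$$
*Choose a spanning set of this size in every weight. Then the functions $S^{(i)}(qz)$, with $S$ a chosen sum, $i\ge0$ and $q>0$, are algebraically independent over $\mathbb C(z)$.*

**(b)** *Consider $\mathcal R_N$ and let $w\ge2$. The least number of sums of weight $w$ in the class that span weight $w$ for $\Gamma_{\rm aff}$ is*
$$\nu_{\rm aff}=\sum_{d\mid N}\mu(d)\,d\,\alpha_w(N/d).$$

**(c)** *Consider either kind of class, with $N\ge2$ and $w\ge2$. The least number of elements of $\mathcal B_w$ that span weight $w$ for $\Gamma_{\rm aff}$ is*
$$\nu_{\rm lin}=\max\Big\{1,\ \sum_{d\mid N}\mu(d)\,\beta_w(N/d)\Big\}.$$

In weight one, $S_1$ alone spans for $\Gamma_{\rm aff}$, because $\mathcal F_1$ is spanned by indicators of arithmetic progressions. The proof of the theorem takes up the next three subsections.

### 4.2 Reduction to Linear Algebra

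Fix $w$. Let $Q=\bigoplus Q_w$ be the span of the nonempty words modulo $*$-products of nonempty words, graded by weight. The operators $\partial$ and $g$ commute with $\exp$ and act on $Q$. Put $\bar Q=Q_w/\partial Q_{w-1}$. Through $\exp$ we compute these quotients in the shuffle algebra.

The words of depth $k$ and weight $w$ span $\mathcal F_k\otimes E_{k,w}$, where $E_{k,w}$ has the vectors $c\in\mathbb N^k$ with sum $w$ as a basis. The map $\partial:E_{k,w-1}\to E_{k,w}$ commutes with $\mathfrak S_k$. It is injective, as one sees from the lexicographically largest term.

Shuffle products arise by applying certain sums of permutations. Let $J_k$ be the right ideal of $\mathbb C[\mathfrak S_k]$ that these sums generate. For an $\mathfrak S_k$-module $X$ put
$$\Lambda_k(X)=(X\otimes\bar E_k)/J_k(X\otimes\bar E_k),\qquad \bar E_k=E_{k,w}/\partial E_{k,w-1}.$$
Since $\mathbb C[\mathfrak S_k]$ is semisimple, $\Lambda_k$ is an exact functor, and $\dim\Lambda_k(X)$ depends linearly on $\operatorname{ch}X$. For the same reason $\partial$ is injective on $Q$. We have
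$$\bar Q=\bigoplus_k\Lambda_k(\mathcal F_k)\ \supseteq\ \bar Q(N):=\bigoplus_k\Lambda_k(\mathcal F_k(N)).$$

A rational $g$ acts on $\bar Q$ through $F(m)\mapsto q^{-w}F(qm-s\mathbf 1)$. For a word $u$ of level $N$ and depth $k$, the class of $u^\star$ is the image of $u$ in $\Lambda_k$, plus terms of $\bar Q(N)$ of lower depth. Note that $\Lambda_1=0$ for $w\ge2$.

We need the dimensions
$$\sum_k\dim\Lambda_k(\mathcal F_k(d))=\alpha_w(d),\qquad \sum_k\dim\Lambda_k(\mathcal F^0_k(d))=\beta_w(d).\tag{5}$$
To prove (5), use the letters $[\mathbf e(am/d),c]$ with $a\in\mathbb Z/d$. Encode such a letter by $c-1$ blanks followed by $a$. Lyndon words of weight $w$ then correspond to primitive necklaces of length $w$ that are not entirely blank.

Let $\chi$ be a character of $\mathbb Z/d$, and count each necklace with the factor $\chi(\sum a)$. Witt's formula [14] gives
$$\frac1w\sum_{j\mid w}\mu(j)\Big(\big(1+\textstyle\sum_a\chi(a)^j\big)^{w/j}-1\Big).$$
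The trivial character yields $\lambda_w(d)$. The average over all $\chi$ yields $\kappa_w(d)$, which counts the Lyndon words with $\sum a=0$. Since $\partial$ is injective, (5) follows.

By Lemmas 2.3 and 3.2, each $b\in\mathcal B_w$ equals $H_y$ plus a $\mathbb C(z)$-combination of $H_v$ of lower weight. The element $y\in\mathcal W$ of weight $w$ is unique by Proposition 3.3. We write $\bar b$ for its class in $\bar Q$. The *$\Gamma$-span* of a subset of $\bar Q$, $\mathcal F_k$ or $\mathcal W$ is the linear span of its images under the rational elements of $\Gamma$.

**Lemma 4.3.** *If $B\subseteq\mathcal B_w$ spans weight $w$ for a class of level $N$, then the $\Gamma$-span of $\{\bar b:b\in B\}$ contains $\bar Q(N)$. The converse holds if the elements of $B$ are linear combinations of functions $S(gz)$ with $S$ in the class and $g\in\Gamma$ rational.*

*Proof.* Suppose that $B$ spans. By Remark 3.4 we may assume that only rational $g$ occur in the representations.

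Let $\pi:\mathcal H\cong\mathbb C(z)\otimes\mathcal W\to\mathbb C(z)\otimes Q$ be the projection, with $\pi(1)=0$. It maps a polynomial in functions $h_j$ into the $\mathbb C(z)$-span of the $\pi(h_j)$. Let $\bar\pi$ be its weight $w$ component, taken modulo $\partial$.

By (3), $\bar\pi$ kills $f^{(i)}(gz)$ if $f$ is a sum of weight $<w$, or if $f\in B$ and $i\ge1$. It sends $b(gz)$ to $g\bar b$. So $\bar S$ lies in the $\Gamma$-span for every sum $S$ of weight $w$ in the class. By Lemma 2.3 these $\bar S$ span the image of $\bar Q(N)$ under $z\mapsto lz$. This proves the first claim.

For the converse, let $\mathcal D$ be the algebra generated by the functions allowed in Definition 4.1. Let $\mathcal M_k$ be the $\Gamma$-span of $\mathcal F_k(N)$, and let $\mathcal W^\Gamma$ be the $\Gamma$-span of the words of level $N$. The latter is preserved by $\exp$ and its inverse.

By Lemma 2.3, (3) and induction on the weight, $\mathcal D$ contains $H_{\partial^iv}$ for all $i\ge0$ and all $v\in\mathcal W^\Gamma$ of weight $<w$. Hence it also contains $H_{gy}$ whenever $y$ is attached to some $b\in B$ as above and $g\in\Gamma$ is rational.

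It now suffices to show that $H_y\in\mathcal D$ for every $y\in\mathcal W^\Gamma$ of weight $w$ whose class in $\bar Q$ is zero. The maps $\Lambda_k(\mathcal M_k)\to\Lambda_k(\mathcal F_k)$ are injective. So $y$ is a sum of terms $\partial v$ and $v*v'$, with $v,v'\in\mathcal W^\Gamma$ of weight $<w$. Thus $H_y\in\mathcal D$. ∎

### 4.3 Construction of the Bases

Fix a depth $k$. We choose words in the colours of the class whose images generate $\Lambda_k(\mathcal F_k(N))$ under $\Gamma$. By induction on the depth and Lemma 4.3, the corresponding sums, for all $k$ together, then span weight $w$.

For a prime $p\mid N$, let $P$ be the exact power of $p$ dividing $N$. By the Chinese remainder theorem, $\mathcal F_k(N)=\bigotimes_p\mathcal F_k(P)$. Up to sign, a tensor product of colours is a product of *local words*, one for each $p$. We give each local word a *height*, and we single out certain sums $\rho$ of local words. Below, $\operatorname{ord}$ is the additive order of a vector.

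**Case 1: $\mathcal C_l$, $p$ odd.** The local words are the indicators $\delta_r$ of $r\in(\mathbb Z/P)^k$, of height $\operatorname{ord}r$. For each $r$ modulo $P/p$ put
$$\rho=\sum_{r'\equiv r\ (P/p)}\delta_{r'},\qquad\text{so that}\quad\rho(m)=\delta_{pr}(pm).$$

**Case 2: $\mathcal C_l$, $p=2$.** The local words are
$$\phi_{b,x}=\bigotimes_j\big(\delta_{b_j}+x_j\delta_{b_j+P/2}\big),\qquad 0\le b_j<P/2,\quad x_j=\pm1 .$$
View $b$ in $(\mathbb Z/(P/2))^k$. The height is $2\operatorname{ord}b-1$ if $x=\mathbf 1$, and $2\operatorname{ord}b$ otherwise.

For $b\ne0$ put $\rho=\phi_{b,\mathbf 1}$. Then $\rho(m)=\delta_{2b}(2m)$, and $\delta_{2b}$ is a combination of the $\phi_{b',x}$ with $b'\equiv2b$. For $b=0$ put $\rho=\sum_x\phi_{0,x}$. Then $\rho(m)=2^k\phi_{0,\mathbf 1}(m/2)$.

**Case 3: $\mathcal R_N$ with $\Gamma_{\rm mult}$.** The local words are $\chi_r(m)=\mathbf e(r\cdot m/P)$ on $\mathbb Z^k$, of height $\operatorname{ord}r$. For each $r$ modulo $P/p$ put
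$$\rho=\sum_{r'\equiv r\ (P/p)}\chi_{r'},\qquad\text{so that}\quad\rho(m)=p^k\chi_{pr}(m/p).$$

**Case 4: $\mathcal R_N$ with $\Gamma_{\rm aff}$, $k\ge2$.** Split each sum of Case 3 into $p$ parts according to the value of $\sum_jr_j'$ modulo $P$, and take these parts as the $\rho$. They are the eigencomponents of that sum for the translation by $\mathbf 1$. Each has $p^{k-1}\ge2$ terms, so it contains a term of height $p\cdot\operatorname{ord}(pr)$.

The height of $\rho$ is the largest height of its terms. Its *top part* is the sum of the terms of that height. In all four cases the following statements hold.

1. The $\rho$ involve disjoint sets of local words and are permuted by $\mathfrak S_k$. The character of this permutation module is $\theta_p\operatorname{ch}\mathcal F_k(P/p)$, where $\theta_p=1$ in Cases 1–3 and $\theta_p=p$ in Case 4.
2. Let $y$ be a product of local words at the other primes. Then $\rho y$ lies in the $\Gamma$-span of words whose height at $p$ is smaller than that of $\rho$, and whose other heights are those of $y$.

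Statement 2 follows from the formulas for $\rho(m)$. Multiplication of $m$ by $p^{\pm1}$ permutes the local words at the other primes up to sign and preserves their heights. In Case 4, $y$ is moreover an eigenvector of the translation.

For a tuple of heights $\eta=(\eta_p)$ put
$$X_\eta=\bigotimes_p\frac{\text{span of the local words of height }\eta_p}{\text{span of the top parts of the }\rho\text{ of height }\eta_p}.$$
For each $\eta$, choose words of weight $w$, with colours of heights $\eta$, whose images form a basis of $\Lambda_k(X_\eta)$. This is a finite computation in linear algebra.

By statement 2, everything divided out in $X_\eta$ lies in the $\Gamma$-span of words with smaller $\sum_p\eta_p$. Induction on this sum shows that the chosen words generate $\Lambda_k(\mathcal F_k(N))$. By statement 1,
$$\sum_\eta\operatorname{ch}X_\eta=\prod_p\big(\operatorname{ch}\mathcal F_k(P)-\theta_p\operatorname{ch}\mathcal F_k(P/p)\big).\tag{6}$$
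Expand the product, sum over $k$ and use (5). We have chosen $\nu_{\rm mult}$ sums in Cases 1–3, and $\nu_{\rm aff}$ sums in Case 4, where $\Lambda_1=0$. This proves the upper bounds in (a) and (b).

For (c), Lemma 2.3 shows that spanning weight $w$ means the same for $\mathcal C_l$ as for $\mathcal R_{2l}$. So we start from the basis of Case 4. The construction is graded by the product $x_1\cdots x_k$, and (6) holds with $\mathcal F_k^0$ in place of $\mathcal F_k$ for the part where this product is $1$. Hence exactly $\sum_{d\mid N}\mu(d)\beta_w(N/d)$ of the chosen sums have product $1$.

Let $b_0$ be one of them, or $b_0=0$ if there is none. Let $b_1,\dots,b_r$ be the chosen sums with product $\ne1$. Replace $b_0,\dots,b_r$ by the single function
$$b(z)=b_0(z)+\sum_{j=1}^rb_j(z/N^j).$$
In $\bar Q$, the translation by $N^r$ multiplies the last term by a root of unity $\ne1$ and fixes the other terms. So the last term lies in the $\Gamma$-span of $\bar b$. Repeating this recovers all terms, which proves the upper bound in (c).

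### 4.4 Minimality of the Bases

For a function $F$ and $t\in\mathbb Q_{>0}$ we write $F_t(m)=F(m/t)$.

**Lemma 4.4.** *Let $n\ge1$, let $T\subset\mathbb N$ be finite, and let $L$ be a common multiple of its elements. For $t\in T$ let $G^{(t)}\in\mathcal F_n(N)$ be supported on vectors $y$ with $\gcd(y_1,\dots,y_n,N)=1$. Suppose that*
$$\sum_{t\in T}G^{(t)}(y/t)=0\qquad\text{for all }y\in\mathbb Z^n\text{ with }\gcd(y_1,\dots,y_n,L)\in T .$$
*Then all $G^{(t)}$ vanish.*

*Proof.* Otherwise take the least $t$ with $G^{(t)}\ne0$, and a vector $r$ with $G^{(t)}(r)\ne0$. By the Chinese remainder theorem we can change $r$ modulo $N$ so that $\gcd(r_1,\dots,r_n,L)=1$. For $y=tr$ we then have $\gcd(y_1,\dots,y_n,L)=t$. A term $t'$ can contribute at $y$ only if $t'\mid t$. So the sum equals $G^{(t)}(r)\ne0$, a contradiction. ∎

*Proof of the lower bound in (a).* Let $U_k\subseteq\mathcal F_k(N)$ consist of the functions supported where $\gcd(m_1,\dots,m_k,N)=1$. By inclusion–exclusion,
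$$\operatorname{ch}U_k=\sum_{d\mid N}\mu(d)\operatorname{ch}\mathcal F_k(N/d).$$
So $\bigoplus_k\Lambda_k(U_k)$ has dimension $\nu_{\rm mult}$.

After clearing denominators, Lemma 4.4 shows that the sum of the spaces $(U_k)_t$, $t\in\mathbb Q_{>0}$, is direct. Since $\Lambda_k$ is exact, the $\Gamma$-span of $\bar Q(N)$ contains a free module of rank $\nu_{\rm mult}$ over the group ring $\mathbb C[\mathbb Q_{>0}]$. This ring is a commutative domain. Hence a module containing that span needs at least $\nu_{\rm mult}$ generators, and Lemma 4.3 gives the bound. ∎

*Proof of the algebraic independence in (a).* By the rank count just made, the classes of a spanning set of size $\nu_{\rm mult}$ are independent over $\mathbb C[\mathbb Q_{>0}]$.

Suppose there is a $\mathbb C(z)$-linear relation among the $\pi(S^{(i)}(qz))$ with rational $q$. Take its component of highest weight, which is given by the leading terms in (3). Since $\partial$ is injective on $Q$, we can cancel the least power of $\partial$ that occurs. Reducing modulo $\partial$ then contradicts the independence above.

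Now $\mathcal H$ is a polynomial ring over $\mathbb C(z)$, and $\pi$ is the differential at the point where all nonempty words vanish. So the functions are algebraically independent by the Jacobian criterion. Distinct cosets of $\mathbb Q_{>0}$ in $\mathbb R_{>0}$ give distinct lines, so Proposition 3.3 extends the result to all $q>0$. ∎

For the remaining parts we have $w\ge2$, so only depths $k\ge2$ matter. Let $V_k\subseteq\mathcal F_k(N)$ consist of the functions supported where
$$\gcd(m_2-m_1,\dots,m_k-m_1,N)=1,$$
and put $V_k^a=V_k\cap\mathcal F_k^a(N)$. Then $V_k=\bigoplus_aV_k^a$.

The vectors modulo $N$ that are constant modulo $d$ form $d$ copies of $(\mathbb Z/(N/d))^k$, which the translation by $\mathbf 1$ permutes cyclically. Inclusion–exclusion and (5) therefore give
$$\sum_k\dim\Lambda_k(V_k)=\nu_{\rm aff},\qquad\sum_k\dim\Lambda_k(V_k^0)=\sum_{d\mid N}\mu(d)\beta_w(N/d).\tag{7}$$

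For $\xi\in\mathbb Q$ and $F\in\mathcal F_k$ define the diagonal Fourier coefficient
$$(A_\xi F)(m)=\lim_{X\to\infty}\frac1X\sum_{x\in\mathbb Q,\ 0\le x<X}F(m+x\mathbf 1)\,\mathbf e(-\xi x).$$
The summand is periodic in $x$ with discrete support, so the limit exists. The map $A_\xi$ commutes with $\mathfrak S_k$. Replacing $F(m)$ by $F(m-s\mathbf 1)$ multiplies $A_\xi F$ by $\mathbf e(-\xi s)$. For $F\in\mathcal F_k^a(N)$, the substitution $x=tj-m_1$ with $j\in\mathbb Z$ gives
$$(A_\xi F_t)(m)=\begin{cases}t^{-1}\,\mathbf e(\xi m_1)\,F\big((m-m_1\mathbf 1)/t\big),& a/N-\xi t\in\mathbb Z,\\[2pt] 0,&\text{otherwise.}\end{cases}\tag{8}$$

*Proof of the lower bound in (b).* The class of a sum in $\mathcal R_N$ lies in one eigenspace $\bigoplus_k\Lambda_k(\mathcal F_k^a(N))$, namely the one with $\mathbf e(a/N)=x_1\cdots x_k$. Let $B$ be any finite set of vectors, each lying in one such eigenspace, whose $\Gamma$-span contains $\bar Q(N)$. We show that $|B|\ge\nu_{\rm aff}$.

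The $\Gamma$-span of $B$ contains the finite-dimensional space
$$Y=\sum_k\sum_{t=1}^N\Lambda_k\big((V_k^t)_t\big).$$
Choose finitely many vectors $gb$, with $b\in B$, whose span contains $Y$. Up to a scalar, each $g$ is a dilation $F\mapsto F_t$ followed by a translation. Let $L$ be a common multiple of $1,\dots,N$ and of all integers $t$ that occur here.

Let $\Phi F$ be the restriction of $A_{1/N}F$ to the $\mathfrak S_k$-stable set
$$\Omega=\{m\in\mathbb Z^k:\ \gcd(m_2-m_1,\dots,m_k-m_1,L)\le N\}.$$
Through the functors $\Lambda_k$, this defines a linear map $\Phi$ on $\bar Q$.

Let $F\in\mathcal F_k^a(N)$, and let $t$ be one of the dilation factors that occur. By (8), $A_{1/N}F_t$ vanishes unless $t$ is an integer with $t\equiv a\pmod N$. In that case it is supported where $t$ divides all $m_j-m_1$. Since $t\mid L$, it vanishes on $\Omega$ if $t>N$.

So only one value of $t$ survives for each $b$, and translations contribute only scalars. The vectors $\Phi(gb)$ with fixed $b$ therefore span at most a line. Hence $\dim\Phi(Y)\le|B|$.

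On the other hand, a function $F\in V_k^t$ is determined by $G(y)=F(0,y)$. Apply (8) at $m=(0,y)$, and use Lemma 4.4 with $n=k-1$ and $T=\{1,\dots,N\}$. This shows that the map
$$\bigoplus_{t=1}^NV_k^t\to\mathbb C^\Omega,\qquad (F^{(t)})_t\mapsto\sum_t\Phi F^{(t)}_t,$$
is injective. As $t$ runs through all residues modulo $N$, its domain is $V_k$. Exactness of $\Lambda_k$ and (7) give $\dim\Phi(Y)=\nu_{\rm aff}$. ∎

*Proof of the lower bound in (c).* The map $A_0$ is invariant under translations, and $A_0(F_t)=t^{-1}(A_0F)_t$. So $A_0$ maps the $\Gamma$-span of $r$ vectors onto a $\mathbb C[\mathbb Q_{>0}]$-module with $r$ generators.

By (8) and Lemma 4.4, $A_0$ is injective on $V_k^0$, and the dilates of $A_0V_k^0$ form a direct sum. If the $\Gamma$-span contains $\bar Q(N)$, the module therefore contains a free module of rank $\sum_k\dim\Lambda_k(V_k^0)$. By (7), $r\ge\sum_{d\mid N}\mu(d)\beta_w(N/d)$.

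Finally $r\ge1$, because $\bar Q(N)\ne0$. Indeed, its part of depth $w$ has the Lyndon words of length $w$ in $N\ge2$ colours as a basis. This completes the proof of Theorem 4.2. ∎

**Corollary 4.5.** *Fix $l$ and let $w\to\infty$. The least number of sums of weight $w$ in $\mathcal C_l$ that span weight $w$ for $\Gamma_{\rm aff}$ is $\big(1+O(w^{-1/2})\big)\,\nu_{\rm mult}/l$.*

*Proof.* Let $N=2l$. Up to exponentially small relative errors, both $\nu_{\rm mult}$ and $\nu_{\rm aff}$ equal $\alpha_w(N)\sim N(N+1)^{w-1}/w$.

The translation by $l$ acts on $u^\star$ by a sign. So the class of $u^\star$ is a sum of at most $l$ eigenvectors of the translation by $1$. The proof of (b) now gives the lower bound $\nu_{\rm aff}/l$.

For the upper bound, decompose each $\Lambda_k(\mathcal F_k(N))$ according to the multiset of colours $(b,x)$. Translations permute the components through an action of $\mathbb Z/l$. Take a basis of words in one component of each orbit. These words span weight $w$, and the free orbits contribute at most $\alpha_w(N)/l$ of them.

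In any other orbit, two distinct colours occur equally often. Among the strings of length $w$ over $N+1$ symbols, the proportion with this property is $O(w^{-1/2})$. By the encoding used for (5), these orbits contribute $O((N+1)^ww^{-3/2})$ words. ∎

### 4.5 Number of Basis Elements for Specific Alphabets

For harmonic sums, $\nu_{\rm mult}=\alpha_w(2)-\alpha_w(1)$ is the number $\mathsf N_{\mathsf{ADH}}(w)$ of [1], whereas $\nu_{\rm aff}=\alpha_w(2)-2\alpha_w(1)$ for $w\ge2$.

| Weight | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| [1] and $\nu_{\rm mult}$ | 1 | 1 | 4 | 9 | 27 | 65 | 187 | 486 |
| $\nu_{\rm aff}$ | 1 | 1 | 3 | 8 | 24 | 62 | 178 | 474 |
| $\nu_{\rm lin}$ | 1 | 1 | 2 | 3 | 13 | 29 | 91 | 232 |

*Table 1: Number of basis elements for harmonic sums.*

**Example 4.6.** The basis of [1] at weight three is $S_{2,-1},\ S_{2,1},\ S_{-1,1,-1},\ S_{-1,1,1}$. In $S_{-2,1}+S_{2,-1}$ only terms whose two indices have equal parity survive. Summing the even and the odd terms separately gives
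$$4S_{-2,1}(z)+4S_{2,-1}(z)=S_{2,1}\big(\tfrac z2\big)-S_{2,1}\big(\tfrac{z-1}2\big)-2\log2\cdot S_2\big(\tfrac{z-1}2\big)-4\zeta(2)\log2-\tfrac32\zeta(3),$$
where the constant is fixed by $z\to\infty$. The derivative of $S_{-1,1}$ expresses the difference $S_{2,-1}-S_{-2,1}$ through sums of lower weight and their derivatives. Hence $S_{2,-1}$ can be removed from the basis, and by Theorem 4.2(b) no two harmonic sums suffice.

For cyclotomic harmonic sums of weight one, Theorem 4.2(a) gives $\varphi(2l)$, the value conjectured in [1]. For $w>2$ the conjectured counts compare with the minimum as follows.

| $l$ | conjectured in [1] | $\nu_{\rm mult}$ |
|---|---|---|
| 2 | $\alpha_w(4)-3\alpha_w(1)$ | $\alpha_w(4)-\alpha_w(2)$ |
| 3 | $\alpha_w(6)-2\alpha_w(2)-\alpha_w(1)$ | $\alpha_w(6)-\alpha_w(3)-\alpha_w(2)+\alpha_w(1)$ |

The gaps are of order $3^w/w$ and $4^w/w$.

| | $l=2$, $w=1,\dots,5$ | $l=3$, $w=1,\dots,4$ |
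|---|---|---|
| [1] | 2, 6, 27, 107, 465 | 2, 13, 80, 455 |
| $\nu_{\rm mult}$ | 2, 5, 25, 100, 444 | 2, 11, 73, 427 |
| $\nu_{\rm lin}$ | 1, 1, 5, 22, 104 | 1, 1, 9, 61 |

*Table 2: Number of basis elements for cyclotomic harmonic sums.*

**Example 4.7.** The six basis sums of [1] for $l=2$ and $w=2$ include both $S_{-1,1}$ and the sum on the left below. Splitting $S_{-1,1}(2n)$ by the parities of its indices gives
$$\sum_{n\ge i\ge j\ge1}\frac1{i(2j+1)}=S_{-1,1}(2n)-\sum_{i=1}^n\frac2{2i+1}-\frac{S_{-2}(2n)+S_{-1}(2n)S_1(2n)}2+\frac{S_1(2n)^2-S_{-1}(2n)^2}4 .$$
Since $S_{-2}$ is obtained by differentiating $S_{-1}$, five sums remain. By Theorem 4.2(a) this is the minimum for $\Gamma_{\rm mult}$.
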